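\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\DDB}{\underline{\Omega}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uphi}{\underline{\phi}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
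\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcdef}{lcdef}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher singularities in singular ambient varieties]{Higher singularities for complete intersections in singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be cut out by a regular sequence in a possibly singular complex variety $X$, and let $m\leq \dim Z+1$. We show that $\DDB^m_Z\cong\Omega^m_Z$ implies $\DDB^i_Z\cong\Omega^i_Z$ for all $i\leq m$, provided that $X$ is strictly $(m-1)$-Du Bois along $Z$. This condition on $X$ is forced by the conclusion. The result extends a theorem of Musta\c{t}\u{a} and Witaszek on hypersurfaces with small singular locus in smooth varieties. We also prove a variant for divisors in arbitrary varieties and a variant for reflexive differentials, and we show that the latter fails for general normal varieties.
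\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Deligne--Du Bois complexes $\DDB^i_Z$ of a complex variety $Z$ receive canonical maps from the sheaves of K\"ahler differentials, and these maps are isomorphisms when $Z$ is smooth. Asking for good behaviour in a range of degrees gives a hierarchy of singularities. Following \cite{SVV}, we say that $Z$ is
\begin{enumerate}
\item \emph{strictly $m$-Du Bois} if $\DDB^i_Z\cong\Omega^i_Z$ for all $0\leq i\leq m$;
\item \emph{pre-$m$-Du Bois} if $\DDB^i_Z$ is a sheaf for all $0\leq i\leq m$;
\item \emph{$m$-Du Bois} (for normal $Z$) if $\codim_Z\Sing(Z)\geq 2m+1$ and $\DDB^i_Z\cong\Omega^{[i]}_Z$ for all $0\leq i\leq m$.
\end{enumerate}
These notions were first studied for hypersurfaces and local complete intersections \cite{MOPW,JKSY,MP}. The strict condition is now known to behave well in families in general \cite{Ning}, and generic determinantal varieties satisfy it for $m=1$ \cite{KPR}.

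Musta\c{t}\u{a} and Witaszek discovered that for hypersurfaces the condition in the top degree implies the others. Precisely, if $D$ is a normal hypersurface in a smooth variety, $m\leq\codim_D\Sing(D)-2$, and $\DDB^m_D\cong\Omega^m_D$, then $D$ is strictly $m$-Du Bois \cite[Theorem 1.1]{MW}. Their proof rests on the fact that the differentials of the ambient variety are locally free. Our main result allows the ambient variety to be singular and the number of equations to be arbitrary. It needs neither normality nor a bound on the singular locus.

\begin{theorem}\label{thm:main}
Let $X$ be a complex variety, let $Z\subseteq X$ be a closed subscheme locally defined by a regular sequence of length $r$, and let $1\leq m\leq\dim Z+1$. If $X$ is strictly $(m-1)$-Du Bois and $\DDB^m_Z\cong\Omega^m_Z$, then
\[
\DDB^i_Z\cong\Omega^i_Z\quad\text{for every } 0\leq i\leq m.
\]
Moreover, $X$ is strictly $m$-Du Bois in a neighbourhood of $Z$.
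\end{theorem}

Strictly $m$-Du Bois singularities deform \cite{Ning}, so the assumption on $X$ is necessary near $Z$. Thus $Z$ is strictly $m$-Du Bois \emph{if and only if} $X$ is strictly $(m-1)$-Du Bois along $Z$ and $\DDB^m_Z\cong\Omega^m_Z$. The range of $m$ is optimal, since for $m\geq\dim Z+2$ both $\Omega^m_Z$ and $\DDB^m_Z$ vanish on every hypersurface. Theorem \ref{thm:strongest} gives a stronger form of the result.

The scheme $Z$ in Theorem \ref{thm:main} need not be a local complete intersection, or even Cohen--Macaulay. For $m=1$ the ambient space may be any Du Bois variety. For $m\leq 2$ the theorem applies to every degeneracy locus of expected codimension of a map of vector bundles on a smooth variety $T$. Indeed, such a locus is locally cut out by a regular sequence in the product of $T$ with a generic determinantal variety, and this product is strictly $1$-Du Bois by \cite{KPR}. By the Hilbert--Burch theorem, this covers all Cohen--Macaulay subschemes of codimension two.

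If the equation of a divisor vanishes to order at least two, we can dispense with all assumptions on the ambient variety.

\begin{theorem}\label{thm:double}
Let $D$ be a reduced Cartier divisor in an arbitrary complex variety $X$, and let $x\in D$ be a closed point at which the equation of $D$ lies in $\m_{X,x}^2$. If $\Omega^i_D$ is torsion-free for $i<m$ and $\DDB^m_D\cong\Omega^m_D$, then $D$ is strictly $m$-Du Bois near $x$.
\end{theorem}

Next, we consider reflexive differentials. Here the topology of $X$ enters through the local cohomological defect $\lcdef(X)$, whose definition is recalled in Section \ref{ss:hodge}.

\begin{theorem}\label{thm:reflexive}
Let $X$ be a pre-$m$-Du Bois variety and let $Z\subseteq X$ be a normal subvariety locally defined by a regular sequence. If
\[
m\leq\codim_Z\Sing(Z)-\lcdef(X)-2
\]
and $\DDB^m_Z$ is a sheaf, then $\DDB^i_Z\cong\Omega^{[i]}_Z$ for every $0\leq i\leq m$.
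\end{theorem}

Quotient singularities have $\lcdef=0$ and are pre-$m$-Du Bois for all $m$ \cite{DB}. Hence the theorem of \cite{MW} holds for complete intersections in orbifolds, with the same numerical condition, once $\Omega^i$ is replaced by $\Omega^{[i]}$.

One would like to forget the ambient variety altogether, and to say that a normal variety $Z$ is $m$-Du Bois as soon as $\codim_Z\Sing(Z)\geq 2m+1$ and $\DDB^m_Z\cong\Omega^{[m]}_Z$. This is false for every $m\geq 1$.

\begin{theorem}\label{thm:counter}
For every $d\geq 3$ there is a normal $d$-dimensional variety $Z$ with a single singular point such that $\DDB^p_Z\cong\Omega^{[p]}_Z$ for all $p\geq 1$, but $Z$ is not Du Bois.
\end{theorem}

Examples \ref{ex:segre} and \ref{ex:ball} show that neither the term $\lcdef(X)$ nor the pre-$m$-Du Bois assumption can be dropped from Theorem \ref{thm:reflexive}. We have not been able to decide the corresponding question for K\"ahler differentials: does $\DDB^m_Z\cong\Omega^m_Z$, with $m\leq\dim Z$, force an arbitrary variety $Z$ to be strictly $m$-Du Bois? We do not treat the positive characteristic results of \cite{MW}.

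\subsection{The proof and earlier work}
We compare $\DDB^p_Z$ with a Koszul-type complex built from the $\DDB^i_X$ and the equations of $Z$. This complex is the derived restriction to $Z$ of the right relative Du Bois complex of Ning \cite{Ning} and Kassabova--Ning \cite{KN}. Dirks \cite{Dirks} constructs such comparison maps using Hodge modules, and shows that they are isomorphisms in a range of degrees when a step of the Hodge filtration lies deep enough in the $V$-filtration. For smooth $X$, this kind of containment defines the minimal exponent \cite{CDMO}. We rebuild what we need of this picture from a theorem of Chen and Dirks \cite{CD}.

Two further steps are then required. The first is that, on an arbitrary $X$, an isomorphism in one degree already forces the containment (Proposition \ref{prop:onedegree}). The second is that the Koszul-type complex resolves $\Omega^m_Z$, although its terms are not locally free (Proposition \ref{prop:koszul}). For this we prove a depth estimate for K\"ahler differentials. Finally, to assume only that $X$ is strictly $(m-1)$-Du Bois, we adapt the injectivity argument of Chen, Dirks and Olano \cite{CDO}.

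\section{Preliminaries}

We use the following conventions.
\begin{enumerate}
\item A \emph{variety} is a reduced, separated, equidimensional scheme of finite type over $\bC$. The empty set has dimension $-\infty$. A coherent sheaf on a scheme is \emph{torsion-free} if all its associated points are generic points of the scheme.
\item We set $\DDB^p_Z:=\DDB^p_{Z_{\rm red}}$. This complex lies in degrees $\geq 0$, and $\cH^0(\DDB^p_Z)$ is torsion-free \cite{HJ}. The notation $\DDB^p_Z\cong\Omega^p_Z$ always refers to the canonical map.
\item $\Kos(g)$ is the Koszul complex of $g=(g_1,\dots,g_s)$, placed in degrees $-s,\dots,0$.
\item On a smooth variety $W$ of dimension $e$ we put $\bD=R\mathcal{H}om_{\cO_W}(-,\omega_W[e])$. For $C\in D^b_{\rm coh}(W)$ and a point $\q\in W$ whose closure has dimension $s$, local duality says that
\begin{equation}\label{eq:localduality}
H^i_\q(C_\q)\ \text{ is the Matlis dual of }\ \cH^{-i-s}(\bD C)_\q.
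\end{equation}
\end{enumerate}

We need two facts from commutative algebra. The first goes back to \cite{EHV}, and the second is a form of the deformation argument of \cite{KS}.

\begin{lemma}\label{lem:regular}
Let $G$ be a finite module over a Noetherian local ring $(R,\m)$ and let $g_1,\dots,g_s\in\m$. If $g$ is a $G_\q$-regular sequence for every $\q\in{\rm Ass}(G/gG)$, then $G\otimes\Kos(g)$ is a resolution of $G/gG$.
\end{lemma}

\begin{proof}
The kernel of the surjection $(G/gG)[T_1,\dots,T_s]\to{\rm gr}_{(g)}G$ has all its associated primes in ${\rm Ass}(G/gG)$. It vanishes at these primes by \cite[Theorem 16.2]{Mat}, so it is zero. Thus $g$ is $G$-quasi-regular, and hence $G$-regular if $G\neq 0$ \cite[Theorem 16.3]{Mat}.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $\alpha\colon C\to C'$ be a map in the bounded derived category of finite modules over a Noetherian local ring $(R,\m)$, and let $g_1,\dots,g_s\in\m$. If $\alpha$ is injective on cohomology and $\alpha\otimes\Kos(g)$ is surjective on cohomology, then $\alpha$ is an isomorphism.
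\end{lemma}

\begin{proof}
Suppose that the cone $Q$ of $\alpha$ is nonzero, and let $H^b(Q)$ be its top cohomology. The composition
\[
H^b(C')\to H^b(Q)\to H^b(Q)/gH^b(Q)=H^b(Q\otimes\Kos(g))
\]
is surjective by the first assumption. It factors through the map $H^b(C'\otimes\Kos(g))\to H^b(Q\otimes\Kos(g))$, which is zero by the second. This contradicts Nakayama's lemma.
\end{proof}

\subsection{Hodge modules}\label{ss:hodge}
We work with right $\cD$-modules and refer to \cite{Sai88,Sai90} for the general theory. Let $W$ be smooth of dimension $e$. For a filtered $\cD_W$-module $M$,
\[
\Gr_p\DR_W(M)=\big[\Gr^F_{p-e}M\otimes{\textstyle\bigwedge^e}T_W\to\cdots\to\Gr^F_{p-1}M\otimes T_W\to\Gr^F_pM\big]
\]
is placed in degrees $-e,\dots,0$. All Hodge filtrations are bounded below. Hence, by induction on $p$, a bounded filtered complex $M$ satisfies
\begin{equation}\label{eq:lowest}
\Gr_p\DR_W(M)\simeq 0\ \text{ for all } p<m\quad\Longrightarrow\quad F_pM\simeq 0\ \text{ for all } p<m.
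\end{equation}
Complexes of mixed Hodge modules are strict for $F$. The filtered duality functor $\mathbf D$ satisfies
\begin{equation}\label{eq:grdual}
\Gr^F\mathbf DM\cong R\mathcal{H}om_{\Gr\cD_W}(\Gr^FM,\omega_W\otimes\Gr\cD_W)[e],
\end{equation}
up to the involution $\xi\mapsto-\xi$ of $\Gr\cD_W=\Sym T_W$ \cite[2.4]{Sai88}.

Let $X\subseteq W$ be a closed subvariety of dimension $n$, and view $\bQ^H_X$ as a complex of mixed Hodge modules on $W$. Its underlying filtered complex is the induced complex $\DDB^\bullet_X\otimes_{\cO_W}\cD_W$, compatibly with restriction to closed subvarieties \cite[Theorem 4.2]{Sai00}. With $M_X:=\mathbf D\bQ^H_X$, we thus have
\begin{equation}\label{eq:saito}
\Gr_{-p}\DR_W(\bQ^H_X)\cong\DDB^p_X[-p],\qquad \Gr_p\DR_W(M_X)\cong\bD(\DDB^p_X)[p].
\end{equation}
On underlying $\cD$-modules, $M_X\to M_W$ is the natural map $R\Gamma_X(\omega_W)[e]\to\omega_W[e]$. The Hodge modules $\cH^j\bQ^H_X$ vanish for $j>n$ and are supported on $\Sing(X)$ for $j<n$. One sets
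\[
\lcdef(X):=\max\{i\mid\cH^{n-i}\bQ^H_X\neq 0\}.
\]

\subsection{The $V$-filtration}\label{ss:V}
Let $t_1,\dots,t_r$ be part of a coordinate system on a smooth variety $U$, and let $\sigma$ be the inclusion of their zero locus. A mixed Hodge module $N$ on $U$ has a $V$-filtration along this locus. It is exhaustive, decreasing and discretely indexed by $\bQ$, and it satisfies $(V^\alpha N)t_i\subseteq V^{\alpha+1}N$ and $(V^\alpha N)\partial_{t_i}\subseteq V^{\alpha-1}N$. Each $V^\alpha N$ is stable under $\cO_U$ and the remaining coordinate vector fields. We index it so that
\begin{equation}\label{eq:euler}
{\textstyle\sum_i}\partial_{t_i}t_i-(r-\alpha)\ \text{ acts nilpotently on }\Gr^\alpha_VN.
\end{equation}
We use the following facts, for which see \cite[Sections 2.2 and 2.4]{CD} and \cite[3.5.6]{Sai88}.
\begin{enumerate}
\item[(V1)] The functors $N\mapsto F_pV^\alpha N$ are exact. (The functors $F_p$ and $F_p\Gr_V^\beta$ are exact, the latter because Verdier specialisation is, and $F_pN/F_pV^\alpha N$ is a finite extension of modules $F_p\Gr^\beta_VN$.)
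\item[(V2)] If $N$ is supported on $\{t=0\}$, then $N=\bigoplus_\nu N_0\partial_t^\nu$, with $F_pN=\bigoplus F_{p-|\nu|}N_0\partial_t^\nu$ and $V^{-l}N=\bigoplus_{|\nu|\leq l}N_0\partial_t^\nu$ for $l\in\mathbb Z$.
\item[(V3)] We have $V^{r+1}\omega_U=(t)\omega_U$. If $r=1$ and $\{t=0\}$ is non-characteristic for $N$, then $V^1N=N$.
\end{enumerate}
Consider the Koszul complexes on $t_1,\dots,t_r$, placed in degrees $0,\dots,r$ and filtered termwise by $F$:
\begin{align*}
A(N)&:=[V^0N\to(V^1N)^{\oplus r}\to\cdots\to V^rN],\\
B(N)&:=[N\to N^{\oplus r}\to\cdots\to N].
\end{align*}
By (V1), the functors $A\subseteq B$ extend to the derived category of mixed Hodge modules.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CD}}]\label{thm:CD}
For a mixed Hodge module $N$, the complex $A(N)$ is filtered quasi-isomorphic to $\sigma^!N$.
\end{theorem}

\section{Proof of the main theorem}

\begin{setting}\label{setting}
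Let $X$ be a closed subvariety of dimension $n$ of a smooth affine variety $W$ with coordinates $x_1,\dots,x_e$. Let $f_1,\dots,f_r\in\cO(W)$ and let $Z\subseteq X$ be their zero scheme. We represent $\DDB^\bullet_X$ by the usual double complex coming from a hyperresolution, which is a module over $\Omega^\bullet_X$. For $\cA=\Omega_X$ or $\cA=\DDB_X$, consider the total complex of
\begin{equation}\label{eq:P}
\cA^0\otimes\bC[y]_p\to\cA^1\otimes\bC[y]_{p-1}\to\cdots\to\cA^p.
\end{equation}
Here $\bC[y]_j$ is the space of forms of degree $j$ in $y_1,\dots,y_r$, the maps are $\sum_idf_i\wedge\partial/\partial y_i$, and the last term sits in degree $0$. We denote this complex by $P^p$ if $\cA=\Omega_X$ and by $\uP^p$ if $\cA=\DDB_X$. Finally, we set
\[
K^p:=P^p\otimes\Kos(f),\qquad\uK^p:=\uP^p\otimes\Kos(f).
\]
Note that $K^p$ lies in degrees $\leq 0$ and that $\cH^0(K^p)=\Omega^p_Z$.
\end{setting}

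\subsection{Base change in a single degree}
Let $\Gamma\colon W\to W\times\bA^r$ be the graph of $f$, and let $t_1,\dots,t_r$ be the coordinates on $\bA^r$. For a filtered complex $M$ on $W$ we have $\Gamma_+M=\bigoplus_\nu M\partial_t^\nu$, with $F_p\Gamma_+M=\bigoplus F_{p-|\nu|}M\partial_t^\nu$. We regard $\Gamma_+M$ and $B(\Gamma_+M)$ as filtered complexes of $\cD_W$-modules. Let $M'_X:=\mathbf D(\Omega^\bullet_X\otimes\cD_W)$, where $\Omega_X^\bullet$ carries the stupid filtration. There are filtered maps $M_X\to M'_X\to M_W$.

\begin{lemma}\label{lem:dual}
In Setting \ref{setting}, we have
\[
\Gr_p\DR_W(\Gamma_+M_X)\cong\bD(\uP^p)[p],\qquad\Gr_p\DR_WB(\Gamma_+M_X)\cong\bD(\uK^p)[p].
\]
The same holds for $M'_X$, $P^p$ and $K^p$, compatibly with $M_X\to M'_X$.
\end{lemma}

\begin{proof}
Let $\xi_j$ and $\tau_i$ be the symbols of $\partial_{x_j}$ and $\partial_{t_i}$. On $\Gr^F\Gamma_+M=(\Gr^FM)[\tau]$, the function $t_i$ acts as $f_i$, and $\partial_{x_j}$ acts as $\xi_j-\sum_i(\partial f_i/\partial x_j)\tau_i$. Therefore
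\[
{\textstyle\bigoplus_p}\Gr_p\DR_W(\Gamma_+M)\cong\Gr^FM\otimes^L_{\cO_W[\xi]}\cO_W[\tau],\qquad\xi_j\mapsto{\textstyle\sum_i}(\partial f_i/\partial x_j)\tau_i.
\]
Now let $M=\mathbf D(\cA\otimes\cD_W)$. The complex $\Gr^F(\cA\otimes\cD_W)$ is $\bigoplus_q\cA^q[-q]\otimes\bC[\xi]$, with the extra differential $\sum_jdx_j\wedge\xi_j$. By \eqref{eq:grdual}, the tensor product above is $\bigoplus_q\bD(\cA^q)[q]\otimes\bC[\tau]$, with extra differential $\pm\sum_i\bD(df_i\wedge)\tau_i$. Identify $\bC[\tau]_j$ with the dual of $\bC[y]_j$, so that $\tau_i$ is the transpose of $\partial/\partial y_i$. The part of degree $p$ then becomes the dual of \eqref{eq:P}, shifted by $p$. The second formula follows because $t_i$ acts as $f_i$.
\end{proof}

The next lemma constructs the base change map (cf.\ \cite{Ning,KN,Dirks}).

\begin{lemma}\label{lem:phi}
Put $N_X:=\Gamma_+M_X$. There is a filtered quasi-isomorphism $A(N_X)\cong M_Z$, so that the inclusion $A(N_X)\subseteq B(N_X)$ induces, by duality, maps
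\[
\uphi_p\colon\uK^p\to\DDB^p_Z.
\]
The composition $\DDB^p_X\to\uK^p\to\DDB^p_Z$ is the restriction map.
\end{lemma}

\begin{proof}
Put $N_Z:=\Gamma_+M_Z$. The cone of $N_Z\to N_X$ is $j_*j^*N_X$, where $j$ is the inclusion of the complement of $W\times\{0\}$. It is represented by a \v{C}ech complex whose terms are sums of Hodge modules localised along some $t_i$ \cite[4.4]{Sai90}. These are killed by $\sigma^!$, so $A(N_Z)\to A(N_X)$ is a filtered quasi-isomorphism by Theorem \ref{thm:CD}.

For every $M$, let $\rho\colon B(\Gamma_+M)\to M$ be the projection onto the first term followed by setting $\partial_t=0$. Represent $M_Z$ by a complex of Hodge modules supported on $Z$. By (V2), $\rho$ restricts to a filtered isomorphism $A(N_Z)\to M_Z$. This gives the first claim, and we define $\uphi_p$ using \eqref{eq:saito} and Lemma \ref{lem:dual}. As $\rho$ is natural, the composition $M_Z\cong A(N_X)\to B(N_X)\xrightarrow{\rho}M_X$ is the natural map. The last claim follows, because $\Gr_p\DR_W(\rho)$ is dual to the inclusion $\DDB^p_X\to\uK^p$.
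\end{proof}

\begin{remark}\label{rem:phi}
Let $\phi_p$ be the composition $K^p\to\uK^p\to\DDB^p_Z$. Its source lies in degrees $\leq 0$ and its target in degrees $\geq 0$, so it is determined by its effect on $\cH^0$. By Lemma \ref{lem:phi} and the surjectivity of $\Omega^p_X\to\Omega^p_Z$, it is the composition of the canonical maps $K^p\to\Omega^p_Z\to\DDB^p_Z$. In particular, if $\phi_p$ is an isomorphism, then $\DDB^p_Z\cong\Omega^p_Z$.
\end{remark}

\begin{lemma}\label{lem:bootstrap}
Let $N$ be the stalk of a mixed Hodge module on $W\times\bA^r$ at a point of $W\times\{0\}$. If
\begin{equation}\label{eq:generated}
F_mN=F_mV^rN+{\textstyle\sum_i}(F_mN)t_i+(F_{m-1}N)\cdot F_1\cD_W,
\end{equation}
then $F_mN\subseteq V^rN$.
\end{lemma}

\begin{proof}
Since $F_mN$ is finitely generated, it lies in $V^\beta N$ for some integer $\beta$. It suffices to show that if $\beta<r$, then $F_mN\subseteq V^{\beta+1}N$.

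Let $u\in F_{m-1}N$. Then $u\partial_{t_i}\in F_mN\subseteq V^\beta N$, so $u\sum_i\partial_{t_i}t_i\in V^{\beta+1}N$. By \eqref{eq:euler}, the operator $\sum_i\partial_{t_i}t_i$ is injective on $\Gr^\alpha_VN$ for all $\alpha<\beta+1$. Hence $u\in V^{\beta+1}N$. All three terms on the right of \eqref{eq:generated} therefore lie in $V^{\beta+1}N$.
\end{proof}

The following proposition is the first key step. It makes no assumption on $X$ or on the functions $f_i$.

\begin{proposition}\label{prop:onedegree}
In Setting \ref{setting}, let $x\in Z$ be a closed point. If $\uphi_m\colon H^j_x(\uK^m)\to H^j_x(\DDB^m_Z)$ is injective for all $j$, then $\uphi_p$ is an isomorphism near $x$ for every $p\leq m$.
\end{proposition}

\begin{proof}
We work with stalks at $x$. For a complex of Hodge modules $N$, put
\[
\cQ_p(N):=\Gr_p\DR_W\big(B(N)/A(N)\big).
\]
We have to show that $\cQ_p(N_X)$ is acyclic for $p\leq m$. By (V1) there is a spectral sequence
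\begin{equation}\label{eq:ssQ}
E_2^{a,b}=H^a\cQ_p(\cH^bN_X)\ \Longrightarrow\ H^{a+b}\cQ_p(N_X).
\end{equation}
If a module $N$ satisfies $F_mN\subseteq V^rN$, then $\cQ_p(N)=0$ for all $p\leq m$. So it is enough to prove this containment for every $\cH^bN_X$.

Suppose that it fails. Let $b$ be the largest index for which it does, and put $N:=\cH^bN_X$. For $p=m$, the terms $E_2^{a,b'}$ of \eqref{eq:ssQ} vanish when $b'>b$ or $a>r$. Hence
\[
H^{b+r}\cQ_m(N_X)\cong H^r\cQ_m(N)=\frac{F_mN}{F_mV^rN+\sum_i(F_mN)t_i+(F_{m-1}N)\cdot F_1\cD_W}.
\]
This group is nonzero by Lemma \ref{lem:bootstrap}. Every element of $F_mN$ lifts to a cocycle in $F_mN_X^b$. Placed in the last term of $\Gr_m\DR_WB(N_X^b)$, this lift is a cocycle of total degree $b+r$. It follows that
\[
H^{b+r}\Gr_m\DR_WB(N_X)\to H^{b+r}\cQ_m(N_X)
\]
is surjective. On the other hand, by \eqref{eq:localduality} our assumption says that $\Gr_m\DR_WA(N_X)\to\Gr_m\DR_WB(N_X)$ is surjective on cohomology. So the displayed map is zero, which is a contradiction.
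\end{proof}

We also need a relative injectivity theorem. For $r=0$ it is due to Chen--Dirks--Olano \cite{CDO} and Ning \cite{Ning}, following \cite{KS,Kov}. Our proof uses the method of \cite{CDO}.

\begin{lemma}\label{lem:injectivity}
In Setting \ref{setting}, with $r\geq 0$, suppose that $X$ is strictly $(m-1)$-Du Bois. Then $\bD(\uP^m)\to\bD(P^m)$ is injective on cohomology.
\end{lemma}

\begin{proof}
Forget the filtrations for a moment. As $M'_X$ is supported on $X$, the map $M'_X\to M_W$ factors through $R\Gamma_XM_W=M_X$, and this gives a left inverse of $M_X\to M'_X$. By strictness, $\cH^bF_mM_X$ injects into $\cH^bM_X$, hence into $\cH^bM'_X$, and hence into $\cH^bF_mM'_X$. So if $M''$ is the filtered cone of $M_X\to M'_X$, then $F_mM'_X\to F_mM''$ is surjective on cohomology.

By assumption and \eqref{eq:lowest}, $F_pM''$ is acyclic for $p<m$. The natural map $F_mM''\to\Gr_m\DR_W(\Gamma_+M'')$ is therefore a quasi-isomorphism. Consequently $\Gr_m\DR_W(\Gamma_+M'_X)\to\Gr_m\DR_W(\Gamma_+M'')$ is surjective on cohomology. We conclude by the long exact sequence and Lemma \ref{lem:dual}.
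\end{proof}

\subsection{Depth of K\"ahler differentials}
The third estimate below will replace local freeness. We make no attempt to optimise the bounds. The idea is that K\"ahler forms vanish to too high an order at a singular point to represent local cohomology classes of small degree.

\begin{proposition}\label{prop:depth}
Let $X$ be a strictly $k$-Du Bois variety of dimension $n$, where $k\geq 0$. Then
\begin{enumerate}
\item[(i)] $\dim\Sing(X)\leq n-k-1$;
\item[(ii)] $\dim\Supp\cH^j\bQ^H_X\leq j-k-1$ for every $j<n$;
\item[(iii)] $\depth\Omega^p_{X,\q}\geq k+1-p$ for all $0\leq p\leq k$ and all points $\q\in\Sing(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. We first prove (i) and (ii) by induction on $n$, the case $n=0$ being clear.

\medskip\noindent\textbf{Step 1: reduction to finite sets.}
Let $X_1=V(f)$ be a general hyperplane section, and use Setting \ref{setting} with $r=1$. The divisor $\{t=0\}$ is non-characteristic for all terms of $N_X$, so $A(N_X)=B(N_X)$ by (V3). Thus $\phi_p$ is an isomorphism for $p\leq k$, and $X_1$ is strictly $k$-Du Bois by Remark \ref{rem:phi}. By transversality,
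\[
\Sing(X_1)=X_1\cap\Sing(X),\qquad\Supp\cH^{j-1}\bQ^H_{X_1}=X_1\cap\Supp\cH^j\bQ^H_X.
\]
By induction, the bounds in (i) and (ii) hold whenever the set in question has positive dimension. It remains to show that $X$ is smooth if $n\leq k$, and that $\cH^j\bQ^H_X$ vanishes if it has finite support, $j\leq k$ and $j<n$.

\medskip\noindent\textbf{Step 2: the case $1\leq n\leq k$.}
Here $\DDB^\bullet_X$ is filtered quasi-isomorphic to $\cO_X\to\cdots\to\Omega^n_X$. So the analytification of this complex resolves the constant sheaf \cite{DB}. Every analytic K\"ahler $n$-form is then locally exact, and hence closed. Since $\Omega^{n+1}_X$ is generated by differentials of $n$-forms, it is zero. Thus $X$ is smooth, which proves (i).

\medskip\noindent\textbf{Step 3: two functors.}
Suppose that $j\leq k$, $j<n$, and that $H:=\cH^j\bQ^H_X$ has support $\{x\}$, after shrinking $X$. Embed $X$ in a smooth $W$ whose dimension $e$ is the embedding dimension at $x$, with coordinates $x_1,\dots,x_e$ generating the ideal $\m$ of $x$. The point $x$ is singular, so $e\geq n+1\geq j+2$. Also $\Omega^p_X/\m\Omega^p_X=\Omega^p_W/\m\Omega^p_W$ for all $p$.

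Let $V$ be the $V$-filtration along $\{x\}$, and let $R=\bC[\xi_1,\dots,\xi_e]$ be the ring of symbols. For a mixed Hodge module $L$ on $W$, consider the stalks at $x$
\[
G(L):=\bigoplus_i\Gr^F_iL,\qquad\overline G(L):=\bigoplus_i\Gr^F_i(L/V^{1-i}L).
\]
These are graded $R$-modules, and $\overline G(L)$ is a quotient of $G(L)$. Both functors are exact by (V1). By (V3) we have $\overline G(\omega_W)=\omega_W/\m\omega_W$, since the Hodge filtration of $\bQ^H_W[e]$ jumps at $-e$.

Write $H=\bigoplus_\nu H_0\partial^\nu$ as in (V2). By \eqref{eq:lowest} and \eqref{eq:saito} we have $F_{-1}\mathbf DH=0$, and so $F_0H_0=H_0$. Hence $V^{1-i}H=\bigoplus_{|\nu|\leq i-1}H_0\partial^\nu\subseteq F_{i-1}H$. Moreover, multiplication by $x_l$ lowers $F$ on $H$. We obtain
\begin{equation}\label{eq:GH}
G(H)=\overline G(H)\qquad\text{and}\qquad\m\cdot G(H)=0.
\end{equation}
We will reach a contradiction by showing that the map $G(H)\to\overline G(H)$ is zero.

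\medskip\noindent\textbf{Step 4: a spectral sequence.}
Let $C$ be a bounded complex of graded $R$-modules, with grading bounded below. The Koszul resolution of the diagonal of $R\otimes R$ gives a functorial spectral sequence
\[
E_1^{p,q}=H^{p+q}\big((C\otimes^L_R\bC)_{-p}\big)\otimes R(p)\ \Longrightarrow\ H^{p+q}(C),
\]
which is finite in each internal degree. If $E_1^{p,q}=0$ for $q<0$, there is an edge map $E_2^{j,0}\to H^j(C)$.

For $C=G(\bQ^H_X)$ we have $E_1^{p,q}=\cH^q(\DDB^p_X)_x\otimes R(p)$ by \eqref{eq:saito}, and this vanishes for $q<0$. Therefore $H^i(C)$ lives in internal degrees $\geq-i$, and so does its quotient $H^i(\overline C)$, where $\overline C=\overline G(\bQ^H_X)$. The group $H^{p+q}((\overline C\otimes^L_R\bC)_{-p})$ is built from subquotients of the spaces $H^i(\overline C)_{-p-l}\otimes\bigwedge^l\bC^e$ with $i-l=p+q$. So it too vanishes for $q<0$.

Put $\vartheta=\sum_ldx_l\otimes\xi_l$. For $G(\bQ^H_W)$ and $\overline G(\bQ^H_W)$ only the row $q=0$ is nonzero. These rows are $\Omega^\bullet_{W,x}\otimes R$ and $(\Omega^\bullet_W/\m\Omega^\bullet_W)\otimes R$, with differential $\pm\vartheta\wedge$. The morphism $\bQ^H_W\to\bQ^H_X$ thus gives a commutative square of bottom rows
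\begin{equation}\label{eq:square}
\begin{array}{ccc}
\Omega^\bullet_{W,x}\otimes R&\longrightarrow&(\Omega^\bullet_W/\m\Omega^\bullet_W)\otimes R\\[2pt]
\downarrow&&\downarrow\\[2pt]
\cH^0(\DDB^\bullet_X)_x\otimes R&\longrightarrow&E_1^{\bullet,0}(\overline C).
\end{array}
\end{equation}
The upper right corner is a Koszul complex on $\xi_1,\dots,\xi_e$, so it is exact in degrees $<e$.

\medskip\noindent\textbf{Step 5: proof of (ii).}
Since $\DDB^p_X\cong\Omega^p_X$ for $p\leq j$, the edge map identifies $G(H)$, as an $\cO_W$-module, with the $j$-th cohomology of the lower left corner of \eqref{eq:square}. Let $u\in\Omega^j_{X,x}\otimes R$ be a cocycle, and consider the K\"ahler form $w:=\vartheta\wedge u\in\Omega^{j+1}_{X,x}\otimes R$. It need not vanish when $j=k$.

By \eqref{eq:GH}, for each $l$ we can write $x_lu=\vartheta\wedge v_l$ with $v_l\in\Omega^{j-1}_{X,x}\otimes R$. Hence $x_lw=0$. Applying the exterior derivative to the coefficients gives $dx_l\wedge w=-x_l\,dw$. So the reduction of $w$ modulo $\m$ is killed by every $dx_l$. As $j+1<e$, this reduction is zero.

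The reduction of $u$ modulo $\m$ is thus a cocycle in the upper right corner of \eqref{eq:square}, and hence a coboundary. Lifting $u$ to $\Omega^j_{W,x}\otimes R$, we see that its image in $E_1^{j,0}(\overline C)$ is a coboundary. Therefore $G(H)\to\overline G(H)$ is zero. By \eqref{eq:GH} we get $H=0$, a contradiction.

\medskip\noindent\textbf{Step 6: proof of (iii).}
Let $s$ be the dimension of the closure of $\q$, and suppose that $H^i_\q(\Omega^p_{X,\q})\neq 0$. By \eqref{eq:localduality} and \eqref{eq:saito}, the sheaf $\cH^{-i-s-p}\Gr_p\DR_W(M_X)$ is nonzero at $\q$. The graded de Rham complex of a module lies in degrees $\leq 0$. So $\q$ is in the support of $\cH^{-j}M_X=\mathbf D\cH^j\bQ^H_X$ for some $j\leq\min\{n,i+s+p\}$. By (i) if $j=n$, and by (ii) if $j<n$, we have $s\leq j-k-1$. Hence $i\geq k+1-p$.
\end{proof}

\subsection{The Koszul resolution}
We come to the second key step, which plays the role of the Koszul resolution in \cite[Section 2]{MW}. To avoid assumptions on the singular locus of $Z$, we first replace the forms $df_i$ by generic ones.

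\begin{proposition}\label{prop:koszul}
In Setting \ref{setting}, suppose that $f$ is a regular sequence on $X$ at every point of $Z$, that $Z$ is generically smooth, and that $1\leq m\leq n-r+1$. If $X$ is strictly $(m-1)$-Du Bois and $\Omega^m_Z$ is torsion-free, then $K^m\to\Omega^m_Z$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Introduce variables $a=(a_{il})$, for $1\leq i\leq r$ and $1\leq l\leq e$, and put $\theta_i=df_i+\sum_la_{il}dx_l$. Let $P'$ be the complex on $X\times\bA^{re}$ defined like $P^m$, with $\theta_i$ in place of $df_i$. Its term in degree $-j$ is $L_j=\Omega^{m-j}_X[a]\otimes\bC[y]_j$.

We claim that $P'$ has no cohomology in negative degrees. Otherwise, let $\q'$ be a generic point of the support of this cohomology, and let $\q$ be its image in $X$.

If $\q$ is singular, then $\depth(L_j)_{\q'}\geq\depth\Omega^{m-j}_{X,\q}\geq j$ for $1\leq j\leq m$, by Proposition \ref{prop:depth}(iii).

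If $\q$ is smooth, then the $L_j$ are free at $\q'$. Where $\theta_1,\dots,\theta_r$ are part of a basis of $\Omega^1_X[a]$, the complex $P'$ is exact in negative degrees by the Poincar\'e lemma for $\bC[y]$. So the $\theta_i$ are linearly dependent at $\q'$. Over the smooth locus of $X$ this happens in codimension $n-r+1\geq m$, and again $\depth(L_j)_{\q'}\geq j$.

In both cases the acyclicity lemma \cite[Lemme 1.8]{PS} shows that $P'$ is exact in negative degrees at $\q'$. This contradiction proves the claim.

Let $G=\cH^0(P')$, so that $G/(a,f)G=\Omega^m_Z$. The associated points of this quotient are generic points of $Z\times\{0\}$. At such a point $Z$ is smooth, so $X$ is smooth and the $df_i$ are linearly independent. Hence $G$ is free there and $(a,f)$ is a regular sequence on it. Lemma \ref{lem:regular} now gives
\[
K^m\simeq P'\otimes\Kos(a,f)\simeq G\otimes\Kos(a,f)\simeq\Omega^m_Z.\qedhere
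\]
\end{proof}

We can now prove the main theorem, under a weaker hypothesis on local cohomology.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:strongest}
Let $X$ be a strictly $(m-1)$-Du Bois variety, let $Z\subseteq X$ be locally defined by a regular sequence of length $r$, and suppose that $1\leq m\leq\dim Z+1$. If
\[
H^j_x(\Omega^m_Z)\to H^j_x(\DDB^m_Z)
\]
is injective for all $j$ and all closed points $x\in Z$, then both $Z$ and a neighbourhood of $Z$ in $X$ are strictly $m$-Du Bois.
\end{theorem}

\begin{proof}
We may assume that we are in Setting \ref{setting}. Put $d=n-r=\dim Z$. By \eqref{eq:localduality}, the injectivity also holds at non-closed points. Applying it with $j=0$ at an associated point of the kernel, we see that $\Omega^m_Z\to\cH^0(\DDB^m_Z)$ is injective. In particular, $\Omega^m_Z$ is torsion-free.

At a closed point where $Z_{\rm red}$ is smooth we get $\Omega^m_Z\cong\Omega^m_{Z_{\rm red}}$. If $d'\geq d$ is the embedding dimension of $Z$ there, then $\binom{d'}{m}=\binom{d}{m}$. As $1\leq m\leq d+1$, this forces $d'=d$. Thus $Z$ is generically smooth, and $K^m\simeq\Omega^m_Z$ by Proposition \ref{prop:koszul}.

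Fix a closed point $x\in Z$. By Remark \ref{rem:phi}, the composition $K^m\to\uK^m\to\DDB^m_Z$ is injective on local cohomology at $x$. So the same is true of $K^m\to\uK^m$. Dually,
\[
\bD(\uP^m)\otimes\Kos(f)\to\bD(P^m)\otimes\Kos(f)
\]
is surjective on cohomology at $x$. By Lemmas \ref{lem:injectivity} and \ref{lem:nakayama}, the map $P^m\to\uP^m$ is a quasi-isomorphism near $x$. Its cone agrees with that of $\Omega^m_X\to\DDB^m_X$, and so $X$ is strictly $m$-Du Bois near $x$.

Consequently $K^p\simeq\uK^p$ near $x$ for all $p\leq m$, and Proposition \ref{prop:onedegree} applies. It shows that $\phi_p$ is an isomorphism near $x$ for $p\leq m$. We conclude by Remark \ref{rem:phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An isomorphism is injective on local cohomology, so Theorem \ref{thm:strongest} applies.
\end{proof}

\section{Proofs of the variants}

The first proof uses a Koszul cycle attached to the equation of $D$, in the spirit of the Gulliksen--Eisenbud operators for embedded deformations.

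\begin{proof}[Proof of Theorem \ref{thm:double}]
We work in Setting \ref{setting} with $r=1$ and $Z=D$. We may assume that $x_1,\dots,x_e$ generate the ideal $\m$ of $x$ in $W$ and that $f\in\m^2$. The sheaves $\Omega^p_D$ are torsion-free for all $p\leq m$.

We first check that $K^p\simeq\Omega^p_D$ for $p\leq m$. The sequence
\[
0\to\Omega^{p-1}_D\xrightarrow{\ df\wedge\ }\Omega^p_X|_D\to\Omega^p_D\to 0
\]
is always right exact. Its first map is generically injective, and hence injective. So $\Omega^p_X|_D$ is torsion-free on $D$, and $\Omega^p_X\otimes\Kos(f)\simeq\Omega^p_X|_D$ by Lemma \ref{lem:regular}. The claim follows by induction on $p$ from the exact triangle $\Omega^p_X\otimes\Kos(f)\to K^p\to K^{p-1}[1]\xrightarrow{+1}$.

Let $\Lambda=\Kos(x_1,\dots,x_e)$, with generators $\epsilon_1,\dots,\epsilon_e$, and consider
\[
\mathcal K:=\bigoplus_pK^p\otimes\Lambda=\Omega^\bullet_X[y]\otimes\Kos(f)\otimes\Lambda.
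\]
We call $p$ the weight. This is a supercommutative algebra in which $y$ is even, while $1$-forms and Koszul generators are odd. Its differential is the derivation that kills $\Omega^\bullet_X$, sends $y$ to $df$, and extends the Koszul differentials.

As $f\in\m^2$, we can write $df=\sum_lx_l\alpha_l$ with $\alpha_l\in\Omega^1_W$. Put $\gamma=\sum_l\epsilon_l\alpha_l$. Then $z:=y-\gamma$ is an even cocycle of weight $1$. The operator $\partial_y$ is a chain map of weight $-1$, and $[\partial_y,z]=1$. If a cohomology class $v$ satisfies $zv=0$, then
\[
0=\partial_y^{l+1}(zv)=z\,\partial_y^{l+1}v+(l+1)\partial_y^lv\qquad\text{for all } l\geq 0.
\]
Since $\partial_y^lv=0$ for $l\gg 0$, descending induction gives $v=0$. Thus $z$ acts injectively on the cohomology of $\mathcal K$.

The projection $\mathcal K\to\Omega^\bullet_D\otimes\Lambda$ is multiplicative, sends $z$ to $-\gamma$, and is a quasi-isomorphism in weights $\leq m$. Hence for $p\leq m$ the map
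\[
\gamma^{m-p}\colon H^*(\Omega^p_D\otimes\Lambda)\to H^*(\Omega^m_D\otimes\Lambda)\cong H^*(\DDB^m_D\otimes\Lambda)
\]
is injective. As $\gamma$ acts compatibly on $\bigoplus_p\DDB^p_D\otimes\Lambda$, this map factors through $H^*(\DDB^p_D\otimes\Lambda)$. So $\Omega^p_D\otimes\Lambda\to\DDB^p_D\otimes\Lambda$ is injective on cohomology. Dually, $\bD(\DDB^p_D)\otimes\Lambda\to\bD(\Omega^p_D)\otimes\Lambda$ is surjective on cohomology.

We finish by induction on $p\leq m$. If $D$ is strictly $(p-1)$-Du Bois near $x$, then $\bD(\DDB^p_D)\to\bD(\Omega^p_D)$ is injective on cohomology near $x$, by Lemma \ref{lem:injectivity} applied to $D$ with $r=0$. By Lemma \ref{lem:nakayama}, it is an isomorphism near $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
We work in Setting \ref{setting}. Put $d=n-r$ and $\lambda=\lcdef(X)$, and let $p\leq m$. As $X$ is pre-$m$-Du Bois, $\uK^p$ has cohomology only in degrees $\leq 0$. Along the smooth locus of $Z$, the variety $X$ is smooth and the $df_i$ are linearly independent. There we have $\uK^p\simeq\Omega^p_Z$, and $\uphi_p$ is the identity.

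The complex $M_X$ has cohomology only in degrees $\leq\lambda-n$. By Lemma \ref{lem:dual}, $\bD(\uK^p)$ has cohomology only in degrees $\leq\lambda-n+r+p=\lambda-d+p$. Let $\q\in\Sing(Z)$ be a point whose closure has dimension $s$. By \eqref{eq:localduality},
\[
H^i_\q(\uK^p_\q)=0\quad\text{for}\quad i<d-s-\lambda-p,
\]
and in particular for $i\leq 1$. It follows that $\uK^p$ is a sheaf of depth at least two along $\Sing(Z)$, that is, $\uK^p\simeq\Omega^{[p]}_Z$.

The composition $\Omega^{[p]}_Z\xrightarrow{\uphi_p}\cH^0(\DDB^p_Z)\hookrightarrow\Omega^{[p]}_Z$ is the identity, because it is so generically. Hence $\uphi_p$ is an isomorphism on $\cH^0$. Since $\DDB^m_Z$ is a sheaf, $\uphi_m$ is an isomorphism. By Proposition \ref{prop:onedegree}, so is $\uphi_p$ for every $p\leq m$.
\end{proof}

\section{Counterexamples}

All our examples come from one construction. Let $\mu\colon T\to S$ be a projective morphism, with $T$ smooth and connected, $S$ affine, and $\mu_*\cO_T=\cO_S$. For an ample vector bundle $\cE$ on $T$, put
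\[
Y=\Spec_T\Sym\cE,\qquad Z=\Spec H^0(Y,\cO_Y).
\]
Then $Z$ is the normal affine cone over $\bP(\cE)$ relative to $S$. The map $Y\to Z$ is proper, sends the zero section $T$ onto $S\subseteq Z$, and is an isomorphism over $Z\smallsetminus S$.

The action of $\bC^*$ on the fibres of $Y\to T$ grades $R\Gamma(Y,\Omega^p_Y)$ in weights $k\geq 0$, and the part of weight zero is $R\Gamma(T,\Omega^p_T)$. The descent triangle for $Y\to Z$ \cite{DB} therefore gives
\begin{equation}\label{eq:cone}
H^q(Z,\DDB^p_Z)\cong H^q(S,\DDB^p_S)\oplus\bigoplus_{k>0}H^q(Y,\Omega^p_Y)_k.
\end{equation}
The part of weight $k$ of the direct image of $\Omega^p_Y$ on $T$ has a filtration with graded pieces
\begin{equation}\label{eq:pieces}
\Omega^i_T\otimes{\textstyle\bigwedge^{p-i}}\cE\otimes\Sym^{k-p+i}\cE.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $S$ be Wahl's surface $z^2+y^3+x^{10}+x^7y=0$, whose only singular point is the origin. By \cite{Wahl} and \cite[Section 4]{CHWW}, the sheaf $\cH^1(\DDB^0_S)$ has length one, while $\cH^1(\DDB^1_S)=0$. Together with Grauert--Riemenschneider vanishing, this shows that $\DDB^p_S$ is a sheaf for all $p\geq 1$.

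Let $\mu\colon T\to S$ be a log resolution which is an isomorphism away from the origin, with exceptional divisor $E$. The singularity is semi-quasihomogeneous, so it has the same link as $z^2+y^3+x^{10}=0$. This link is a rational homology sphere, since $\frac12+\frac a3+\frac b{10}$ is never an integer for $a\in\{1,2\}$ and $b\in\mathbb Z$. Hence the components of $E$ are rational curves. It follows that $H^0(E,\DDB^p_E)=0$ for $p\geq 1$, and so $\cH^0(\DDB^p_S)=\mu_*\Omega^p_T$ for $p\geq 1$.

Choose an ample line bundle $L$ on $T$ such that $H^q(T,\Omega^i_T\otimes L^k)=0$ for all $i$ and all $q,k>0$. Take $\cE=L^{\oplus(d-2)}$. Then $Z$ has dimension $d$, and $E$ is the only positive-dimensional fibre of $Y\to Z$. So $Z$ is smooth away from one point. As $E$ has codimension $d-1\geq 2$ in $Y$, we have $H^0(Z,\Omega^{[p]}_Z)=H^0(Y,\Omega^p_Y)$.

For $k>0$, the bundles \eqref{eq:pieces} are sums of copies of $\Omega^i_T\otimes L^k$ and have no higher cohomology. By \eqref{eq:cone}, we get $\cH^q(\DDB^p_Z)\cong\cH^q(\DDB^p_S)$ for $q>0$, and $H^0(Z,\DDB^p_Z)=H^0(Y,\Omega^p_Y)$ for $p\geq 1$. Thus $\DDB^p_Z\cong\Omega^{[p]}_Z$ for all $p\geq 1$, whereas $\cH^1(\DDB^0_Z)\neq 0$.
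\end{proof}

\begin{example}\label{ex:segre}
The term $\lcdef(X)$ cannot be removed from Theorem \ref{thm:reflexive}. Let $X$ be the cone over the Segre embedding of $\bP^2\times\bP^{b+2}$. It is toric, and hence pre-$m$-Du Bois for all $m$ (see \cite{SVV}). A general hyperplane section $Z$ through the vertex has dimension $b+4$ and an isolated singularity. It arises from our construction with $S$ a point, $T=\bP^2$ and $\cE=Q(1)\oplus\cO(1)^{\oplus b}$, where $Q=T_{\bP^2}(-1)$.

For $p=3$ and $k=1$, the only piece in \eqref{eq:pieces} is $\Omega^2_T\otimes\cE$. It has $\Omega^1_T$ as a direct summand, and so $\cH^1(\DDB^3_Z)\neq 0$.

For $p\geq 4$, only weights $k\geq 2$ occur. We have $\Omega^1_T=Q(-2)$, $\Omega^2_T=\cO(-3)$ and $\det Q=\cO(1)$, so the pieces are sums of bundles $(\Sym^jQ)(l)$ with $l\geq-1$. Such a bundle is the cokernel of an injection from a sum of copies of $\cO(l-1)$ to a sum of copies of $\cO(l)$. Hence it has no higher cohomology. Thus for $4\leq m\leq b+2=\codim_Z\Sing(Z)-2$, the complex $\DDB^m_Z$ is a sheaf, but $\DDB^3_Z$ is not.
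\end{example}

\begin{example}\label{ex:ball}
The pre-$m$-Du Bois assumption cannot be removed either, even if $\lcdef(X)=0$. Let $S$ be a point, let $T$ be a compact ball quotient with the Betti numbers of $\bP^4$ \cite{PY}, and let $\cE=\omega_T$. By the Gysin sequence, the link of the five-dimensional cone $Z$ is a rational homology sphere. So $X=Z\times\bA^1$ has $\lcdef(X)=0$, and it contains $Z$ as a Cartier divisor.

The cotangent bundle of a ball quotient is Nakano positive: its curvature form is a positive multiple of $u\mapsto|u|^2+|{\rm tr}\,u|^2$ on $T_T\otimes\Omega^1_T$. Hence $\Omega^2_T$ is Nakano positive as well. By Nakano vanishing, $H^q(T,\Omega^i_T\otimes\omega_T^k)=0$ for $i=1,2$ and $q,k>0$. By \eqref{eq:cone} and \eqref{eq:pieces}, the complex $\DDB^2_Z$ is a sheaf. However, $H^4(T,\omega_T)\neq 0$, and so $Z$ is not Du Bois.
\end{example}

\begin{thebibliography}{CHWW11}

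\bibitem[CD23]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023); arXiv:2111.04622.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024).

\bibitem[CDO26]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[CHWW11]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel, \emph{A negative answer to a question of Bass}, Proc. Amer. Math. Soc. \textbf{139} (2011); arXiv:1004.3829.

\bibitem[Dir26]{Dirks} B.~Dirks, \emph{A Hodge module construction of relative Du Bois complexes}, arXiv:2609.17148.

\bibitem[DB81]{DB} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

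\bibitem[EHV77]{EHV} D.~Eisenbud, M.~Herrmann and W.~Vogel, \emph{Remarks on regular sequences}, Nagoya Math. J. \textbf{67} (1977).

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[JKSY22]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem[KN26]{KN} D.~Kassabova and H.~Ning, \emph{Relative Du Bois complexes over higher dimensional bases}, arXiv:2610.41719.

\bibitem[KPR26]{KPR} H.~Kim, M.~Perlman and D.~Raychaudhury, \emph{Higher Du Bois singularities for determinantal varieties}, arXiv:2612.02858.

\bibitem[Kov25]{Kov} S.~Kov\'acs, \emph{Complexes of differential forms and singularities: the injectivity theorem}, arXiv:2505.09912.

\bibitem[KS16]{KS} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. \textbf{70} (2016).

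\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MOPW23]{MOPW} M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023).

\bibitem[MP22]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[MW26]{MW} M.~Musta\c{t}\u{a} and J.~Witaszek, \emph{Higher singularities for hypersurfaces}, arXiv:2605.19783.

\bibitem[Nin26]{Ning} H.~Ning, \emph{Deformations, local freeness, and base change for higher Du Bois singularities}, arXiv:2608.07849.

\bibitem[PS73]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[PY09]{PY} G.~Prasad and S.-K.~Yeung, \emph{Arithmetic fake projective spaces and arithmetic fake Grassmannians}, Amer. J. Math. \textbf{131} (2009).

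\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000).

\bibitem[SVV23]{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[Wah85]{Wahl} J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985).

\end{thebibliography}

\end{document}
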